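\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\HC}{\mathfrak{HC}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
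\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\begin{center}
{\LARGE Character Rings of Algebraic Supergroups\\[2mm]
and Generalized Quantum Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the virtual characters of a smooth connected affine algebraic
supergroup in characteristic different from two are detected on its rank one
subgroups. This gives the Sergeev-Veselov theorem in every odd characteristic.
The same argument applies to the generalized quantum groups with finite root
systems, and it proves the Batra-Yamane conjecture on a basis of their skew centers.
\end{abstract}

\section{Introduction}

In 2011, A.~N.~Sergeev and A.~P.~Veselov \cite{SV} determined the Grothendieck
rings of the complex basic classical Lie superalgebras. They showed that a Weyl
group invariant is a virtual supercharacter exactly when it satisfies a
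cancellation condition for each isotropic root. Their proof goes type by type and
uses the lists of highest weights of the finite-dimensional modules. In
characteristic $p$ these lists are much more intricate \cite{SW}, \cite{CSW}, and
as far as we know the rings have not been determined for the orthosymplectic and
exceptional supergroups. For the generalized quantum groups, P.~Batra and
H.~Yamane raised the corresponding question in \cite[Remark~11.2]{BY18} and stated
it as a conjecture in \cite[(3.13)]{BY19}. In this paper, we solve both problems by
one argument, which uses no classification. Earlier results are compared with ours
in Remark~\ref{rem:earlier}.

Whenever supergroups are discussed, $\bK$ is an algebraically closed field of
characteristic $p\ne2$, where $p=0$ is allowed. We describe supergroups by their
Harish-Chandra pairs, see \cite{Ma}. Thus a {\it supergroup} $G=(H,\g)$ consists of
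a smooth connected linear algebraic group $H$, a finite-dimensional Lie
superalgebra $\g=\g(0)\oplus\g(1)$ with $\g(0)=\Lie H$, and an action of $H$ by
automorphisms of $\g$ which extends the adjoint action and has differential
$\mathrm{ad}$. If $p=3$, we require $[y,[y,y]]=0$ for $y\in\g(1)$. A
{\it $G$-module} is a finite-dimensional $\g$-supermodule $M$ with a
{\it compatible} rational action of $H$. This means that $H$ preserves the parity,
the map $\g\otimes M\to M$ is $H$-equivariant, and the two actions of $\Lie H$ agree.

Fix a maximal torus $T$ of $H$. Let $X$ be its character group, $\ft$ its Lie
algebra and $W$ the Weyl group of $H$. For $\lambda\in X$ and $h\in\ft$, let
$\lambda(h)\in\bK$ be the value of the differential of $\lambda$ at $h$. The
{\it character ring} $\Ch(G)\subset\bZ[X]$ is the $\bZ$-span of the characters
$\ch M=\sum_\lambda(\dim M_\lambda)e^\lambda$ of the $G$-modules. The nonzero
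weights of $\g=\oplus_{\gamma\in X}\g_\gamma$ are called {\it roots}, and we assume
that there is at least one. Let $\bL$ be the set of lines in $\bQ\otimes X$ spanned
by roots. For $\ell\in\bL$, let $S_\ell\subset T$ be the subtorus of codimension one
killed by $\ell\cap X$, and let $H_\ell$ be its centralizer in $H$. Put
$\g_\ell:=\oplus_{\gamma\in\ell}\g_\gamma$ and $G_\ell:=(H_\ell,\g_\ell)$. Our main
result, Theorem~\ref{thm:super} below, is the equality
\begin{equation}\label{eq:main}
\Ch(G)=\bigcap_{\ell\in\bL}\Ch(G_\ell).
\end{equation}

To make it explicit, consider the following condition.
\begin{equation}\label{eq:basic}
\begin{array}{l}
\mbox{$H$ is reductive, $\g_0=\ft$, all root spaces are one-dimensional,}\\
\mbox{and the roots on each $\ell\in\bL$ are either $\pm\al$,}\\
\mbox{or $\pm\al$, $\pm2\al$ with $\al$ odd and $2\al$ even.}
\end{array}
\end{equation}
It holds for $GL(m|n)$, for the identity component of $OSp(m|2n)$, and for the
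supergroups of types $D(2,1;a)$, $F(4)$ and $G(3)$. We call an odd root $\al$
{\it isotropic} if $2\al$ is not a root. For such $\al$, let
$h_\al:=[e_\al,e_{-\al}]\in\ft$, where $e_{\pm\al}$ span $\g_{\pm\al}$.

\begin{theorem}\label{thm:intro}
Assume \eqref{eq:basic}. Then $\Ch(G)$ consists of the $W$-invariant elements
$f=\sum_\lambda f_\lambda e^\lambda$ of $\bZ[X]$ such that
\begin{equation}\label{eq:cancel}
\sum_{j\in\bZ}(-1)^jf_{\lambda+j\al}=0
\end{equation}
for every isotropic root $\al$ and every $\lambda\in X$ with $\lambda(h_\al)\ne0$ in $\bK$.
\end{theorem}

For $p=0$, this is the Sergeev-Veselov theorem for $G$, written with characters in
place of supercharacters. For $p>0$ and $G$ general linear or orthosymplectic,
write $f=f(x_1,x_2,\dots;y_1,y_2,\dots)$ in the usual coordinates. Then
\eqref{eq:cancel} says that after the substitution $x_1=z$, $y_1=-z$, only powers
of $z$ divisible by $p$ remain.

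Theorem~\ref{thm:quantum} is the counterpart of \eqref{eq:main} for the generalized
quantum groups with finite root systems, over any field. From it we deduce in
Theorem~\ref{thm:BY} that the elements attached in \cite{BY19} to the
finite-dimensional irreducible modules form a basis of the skew center. This is the
Batra-Yamane conjecture.

The idea of the proof comes from H.~Yamane's work on typical characters
\cite[Lemma~3.6]{Ya}. There each null root $\beta$ contributes a geometric sum,
which in our notation is $1+e^{\beta}+\dots+e^{(c_\beta-1)\beta}$. Multiplication by
a product $\hat P$ of these sums makes the conditions attached to all null roots
hold automatically. Only typical modules can be seen in this way, so we make two
changes. First, we pass to a Frobenius kernel or to a finite field, where every root
becomes null. Second, we omit the factors belonging to one line $\ell$, so that
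only the condition attached to $\ell$ is needed. As $\ell$ varies, the norms of
these partial products have no common divisor, and they can be cancelled
(Lemma~\ref{lem:key}).

\section{Supergroups and generalized quantum groups}

\subsection{Preliminaries}

Let $X$ be a free abelian group of finite rank. Let $C$ be either $\bZ$ or a field.
We write elements of $C[X]$ as $f=\sum_\nu f_\nu e^\nu$, and we let $\Omega(f)$ be
the finite set of points of $X$ in the convex hull of $\supp f$. By an {\it order}
we mean an injective homomorphism $\phi:X\to\bR$. The {\it $\phi$-top} of a nonzero
$s\in\bZ[X]$ is the point of $\supp s$ at which $\phi$ is largest. A subset $\cS$ of
$\bZ[X]\setminus\{0\}$ is {\it triangular over $C$} if, for every order $\phi$,
distinct members of $\cS$ have distinct $\phi$-tops, and their coefficients at these
tops are nonzero in $C$.

\begin{lemma}\label{lem:tri}
Let $\cS$ be triangular over $C$.\newline
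{\rm(1)} $\cS$ is linearly independent in $C[X]$.\newline
{\rm(2)} If $f=\sum_{s\in\cS}a_ss$ in $C[X]$ and $a_s\ne0$, then $\supp s\subset\Omega(f)$.\newline
{\rm(3)} If $n\geq1$ and $e^{\nu}\cS=\cS$ for all $\nu\in nX$, then the $C$-span of
$\cS$ is a free $C[nX]$-module.
\end{lemma}
\begin{proof}
Let $f=\sum a_ss$ be a nontrivial finite combination, and let $\phi$ be an order.
The largest of the $\phi$-tops of the $s$ with $a_s\ne0$ lies in $\supp f$. Hence
$f\neq0$, and $\max\phi(\supp s)\leq\max\phi(\supp f)$ whenever $a_s\neq0$. Since
the orders are dense in $\Hom(X,\bR)$, we get (1) and (2). In (3), the group $nX$
acts freely on the $C$-basis $\cS$.
\end{proof}

\subsection{Restricted Lie superalgebras}\label{ss:res}

In this subsection, $\bK$ is algebraically closed of characteristic $p>2$. Let
$\g=\oplus_{\gamma\in X}\g_\gamma$ be a finite-dimensional $X$-graded restricted Lie
superalgebra with $\g\ne\g_0$, subject to two conditions.

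\medskip\noindent
$(\g1)$ If $x\in\g_\gamma$ is even, then $x^{[p]}\in\g_{p\gamma}$.

\smallskip\noindent
$(\g2)$ The even part of $\g_0$ is $\ft\oplus\fn_0$. Here $\ft=\Hom(X,\bK)$ acts on
$\g_\gamma$ by $\gamma$, we have $h^{[p]}=h$ for $h\in\Hom(X,\bF_p)$, and $\fn_0$ is
a subalgebra consisting of $p$-nilpotent elements.

\medskip\noindent
The Lie superalgebra of a supergroup satisfies them, because the centralizer of $T$
in $H$ is the product of $T$ and a unipotent group. We define $\bL$ and $\g_\ell$ as
in the Introduction. For a homomorphism $\phi:X\to\bR$, let $\g_{\phi>0}$ be the sum
of the $\g_\gamma$ with $\phi(\gamma)>0$, and define $\g_{\phi\geq0}$ and
$\g_{\phi<0}$ similarly.

Let $u(\g)$ be the restricted enveloping algebra. A {\it $(\g,X)$-module} is a
finite-dimensional $X$-graded $u(\g)$-supermodule $M$ such that $\ft$ acts on
$M_\lambda$ by $\lambda$. Let $\Ch(\g,X)$ be the $\bZ$-span of the characters of
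these modules. The next lemma is the usual highest weight theory, cf.\ \cite[II.9]{Ja}.

\begin{lemma}\label{lem:res}
{\rm(1)} The characters of the simple $(\g,X)$-modules form a triangular set over
$\bZ$, which is stable under multiplication by $e^\nu$ for $\nu\in pX$.\newline
{\rm(2)} If $L$ is simple and $\ch L$ has $\phi$-top $\lambda$, then
$\dim L_\mu\leq2^{\dim\g}\dim U(\g_{\phi<0})_{\mu-\lambda}$.
\end{lemma}
\begin{proof}
Let $V$ and $V'$ be simple $u(\g_0)$-supermodules on which $\ft$ acts by the same
weight. On $\Hom_\bK(V,V')$, the algebra $\ft$ acts by zero. Hence every even element
of $\g_0$ acts nilpotently there, and so does every odd element. By the
Engel-Jacobson theorem there is a nonzero homogeneous invariant. Thus $V\cong V'$ up
to parity. Moreover $V$ has a homogeneous vector killed by $\fn_0$, so
$\dim V\leq2^{\dim\g}$ by the PBW theorem.

Let $L$, $\phi$ and $\lambda$ be as in (2). Then $L_\lambda$ is a simple
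$\g_0$-supermodule killed by $\g_{\phi>0}$, and $L$ is the unique simple graded
quotient of $u(\g)\otimes_{u(\g_{\phi\geq0})}L_\lambda$. This proves (2), and it
shows that $\lambda$ determines $\ch L$. Finally, shifting the grading by an element
of $pX$ does not change the action of $\ft$.
\end{proof}

\subsection{Basic facts on generalized quantum groups}\label{ss:gqg}

Whenever generalized quantum groups are discussed, $\bK$ is an arbitrary field. We
follow the conventions of \cite[Section~2]{Ya}. Let $\fA$ be a free abelian group of
finite rank, and let $\chi:\fA\times\fA\to\bK^\times$ be a bicharacter. Let $I$ be a
nonempty finite set, and let $\pi:I\to\fA$ be such that the $\al_i:=\pi(i)$ form part
of a basis of $\fA$. Put $X:=\oplus_i\bZ\al_i$.

The generalized quantum group $U=U(\chi,\pi)$ is an $X$-graded algebra with a
triangular decomposition $U^-\otimes U^0\otimes U^+$. Here $U^0$ is the group algebra
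of $\fA\times\fA$, with basis $K_\lambda L_\mu$. The algebras $U^+$ and $U^-$ are
Nichols algebras of diagonal type, generated by $E_i\in U_{\al_i}$ and
$F_i\in U_{-\al_i}$ respectively. For $u\in U_\nu$ we have
\[
K_\lambda u=\chi(\lambda,\nu)uK_\lambda,\quad
L_\mu u=\chi(-\nu,\mu)uL_\mu,\quad
E_iF_j-F_jE_i=\delta_{ij}(L_{\al_i}-K_{\al_i}).
\]
Let $R_+=R_+^{\pi}\subset\sum_i\bZ_{\geq0}\al_i$ be Kharchenko's set of positive
roots. Put $q_{ij}:=\chi(\al_i,\al_j)$, $q_\beta:=\chi(\beta,\beta)$ and
$(m)_q:=1+q+\dots+q^{m-1}$. Let $c_\beta$ be the least $m\geq1$ with
$(m)_{q_\beta}=0$, and let $c_\beta:=0$ if there is no such $m$. We use two known
facts, see \cite[Proposition~1]{He06}, \cite[Theorem~6.7]{He10},
\cite[Theorem~4.9]{HY} and also \cite{HS}, \cite[Section~2]{Ya}.

\medskip\noindent
(F1) Fix $i\in I$. For $j\ne i$, let
\[
N^\pi_{ij}:=\min\{m\geq0\mid(m+1)_{q_{ii}}(1-q_{ii}^mq_{ij}q_{ji})=0\}.
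\]
Assume that these numbers are finite, as is the case if $R_+$ is finite. Define
$\tau_i\pi$ by $i\mapsto-\al_i$ and $j\mapsto\al_j+N^\pi_{ij}\al_i$. Then
$R_+^{\tau_i\pi}=(R_+^\pi\setminus\{\al_i\})\cup\{-\al_i\}$. Moreover there is an
isomorphism $U(\chi,\tau_i\pi)\to U(\chi,\pi)$ of $X$-graded algebras which is the
identity on $U^0$.

\smallskip\noindent
(F2) Assume that $R_+$ is finite. There are $F_\beta\in U^-_{-\beta}$
$(\beta\in R_+)$, with $F_{\al_i}=F_i$, such that for any ordering of $R_+$ the
ordered monomials $\prod F_\beta^{m_\beta}$, where $m_\beta<c_\beta$ if
$c_\beta\neq0$, form a basis of $U^-$. If $c_{\al_i}\neq0$, then $F_i^{c_{\al_i}}=0$.

\medskip
For the rest of the paper, $R_+$ is assumed to be finite. Let $\Pi$ be the set of all
$\pi'$ obtained from $\pi$ by iterating the operations $\tau_i$.

\begin{lemma}\label{lem:orbit}
{\rm(1)} $\Pi$ is finite. For every order $\phi$, there is $\pi'\in\Pi$ such that
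$\phi$ is positive on $\pi'(I)$.\newline
{\rm(2)} Every $\beta\in R_+$ equals $\pi'(i)$ for some $\pi'\in\Pi$ and $i\in I$.
Distinct elements of $R_+$ span distinct lines.\newline
{\rm(3)} Let $\bar\chi$ be a bicharacter of $\fA$ over another field which gives the
same numbers $N^{\pi'}_{ij}$ for all $\pi'\in\Pi$. Then $(\bar\chi,\pi)$ has the same
positive roots as $(\chi,\pi)$.
\end{lemma}
\begin{proof}
By (F1), the finite set $R_+^{\pi'}\cup(-R_+^{\pi'})$ does not depend on $\pi'$, and
it contains $\pi'(I)$. Hence $\Pi$ is finite. If $\phi(\pi'(i))<0$, applying $\tau_i$
lowers the number of positive roots on which $\phi$ is negative. This gives (1).

Apply this process to $\pi$ and an order $\phi$ which is negative on every $\al_i$.
At the end, no element of $\sum_i\bZ_{\geq0}\al_i$ is a positive root. Each step
removes only the simple root at which we reflect. Hence $R_+$ is exactly the set of
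simple roots used in this chain. The same chain is available for $\bar\chi$, and the
same reasoning gives (3). Finally, let $\beta=\pi'(i)$. Any other element of
$R_+^{\pi'}$ is still positive for $\tau_i\pi'$, so it is not a multiple of $\beta$.
\end{proof}

Fix an algebra homomorphism $\Lambda:U^0\to\bK$. For $\nu\in X$, define
$\Lambda^{+\nu}$ by
\[
\Lambda^{+\nu}(K_\lambda L_\mu):=\chi(\lambda,\nu)\chi(\nu,\mu)^{-1}\Lambda(K_\lambda L_\mu).
\]
A {\it $\Lambda$-module} is a finite-dimensional $X$-graded $U$-module $M$ such that
$U^0$ acts on $M_\nu$ by $\Lambda^{+\nu}$. Let $\Ch(\Lambda)\subset C[X]$ be the
$C$-span of the characters of these modules. By (F1), it is unchanged when $\pi$ is
replaced by any $\pi'\in\Pi$. Let $\cL(\Lambda;\nu)$ be the irreducible module of
highest weight $\Lambda^{+\nu}$, graded so that its highest weight vector has degree
$\nu$. Put $\cL(\Lambda):=\cL(\Lambda;0)$. The simple $\Lambda$-modules are the
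finite-dimensional ones among the $\cL(\Lambda;\nu)$.

For $\beta\in R_+$ and $\nu\in X$, put
\begin{gather*}
t_\beta(\nu):=\Lambda^{+\nu}(K_\beta L_{-\beta}),\\
h_\beta(\nu):=\min\{m\geq0\mid(m+1)_{q_\beta}(t_\beta(\nu)-q_\beta^m)=0\}.
\end{gather*}
Note that $t_\beta(\nu+\beta)=q_\beta^2t_\beta(\nu)$. If $h=h_\beta(\nu)$ is finite,
we call $e^\nu+e^{\nu-\beta}+\dots+e^{\nu-h\beta}$ a {\it $\beta$-string}. Let
$\Ch_\beta(\Lambda)$ be the $C$-span of the $\beta$-strings.

Suppose that $\beta=\al_i$, that $U^0$ acts on a vector $v$ by $\Lambda^{+\nu}$, and
that $E_iv=0$. The relations give
\begin{equation}\label{eq:EF}
E_iF_i^{m+1}v=-q_\beta^{-m}\Lambda^{+\nu}(L_\beta)\,(m+1)_{q_\beta}\,(t_\beta(\nu)-q_\beta^m)\,F_i^mv.
\end{equation}

\begin{lemma}\label{lem:qtri}
{\rm(1)} The characters of the simple $\Lambda$-modules form a triangular set over $C$.\newline
{\rm(2)} $\Ch(\Lambda)\subset\Ch_\beta(\Lambda)$ for all $\beta\in R_+$.
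\end{lemma}
\begin{proof}
(1) Given an order $\phi$, choose $\pi'$ as in Lemma~\ref{lem:orbit}~(1). The
$\phi$-top of a simple character is the highest weight with respect to $\pi'$. It has
multiplicity one and determines the module.

(2) By Lemma~\ref{lem:orbit}~(2), we may assume that $\beta=\al_i$. Restrict a
$\Lambda$-module to the subalgebra generated by $U^0$, $E_i$ and $F_i$. By
\eqref{eq:EF}, the characters of its graded composition factors are $\beta$-strings.
\end{proof}

\subsection{The Harish-Chandra theorem}\label{ss:HC}

In this subsection we impose the following condition.
\begin{equation}\label{eq:HCass}
\mbox{If $\bK$ has positive characteristic, then $q_\beta\ne1$ for all $\beta\in R_+$.}
\end{equation}
Let $\beta\in R_+$, $q:=q_\beta$ and $c:=c_\beta$. If $c\ne0$, then $q$ has order
$c\geq2$, and for $f\in C[X]$ we put $\bar f_\nu:=\sum_{j\in\bZ}f_{\nu+jc\beta}$.
Consider the following conditions on $f$, imposed for all $\nu\in X$ and $m\in\bZ$.

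\medskip\noindent
$(E1)_\beta$ If $c=0$, $q\neq1$ and $t_\beta(\nu)=q^m$, then $f_{\nu-m\beta}=f_\nu$.\newline
$(E2)_\beta$ If $c=0$ and $t_\beta(\nu)\notin q^\bZ$, then $f_\nu=0$.\newline
$(E3)_\beta$ If $c\neq0$ and $t_\beta(\nu)=q^m$, then $\bar f_{\nu-m\beta}=\bar f_\nu$.\newline
$(E4)_\beta$ If $c\neq0$ and $t_\beta(\nu)\notin q^\bZ$, then $\bar f_{\nu-\beta}=\bar f_\nu$.

\begin{lemma}\label{lem:strings}
An element $f$ satisfies $(E1)_\beta$-$(E4)_\beta$ if and only if $f\in\Ch_\beta(\Lambda)$.
\end{lemma}
\begin{proof}
We may assume that $f$ is supported on a coset $\nu_0+\bZ\beta$, whose points
$\nu_0+j\beta$ we label by $j\in\bZ$. Let $t:=t_\beta(\nu_0)$. By an {\it interval}
we mean the sum of the $e^\nu$ over a set of consecutive points.

Let $c=0$. If $t\notin q^\bZ$, there are no strings, and $(E2)_\beta$ says that
$f=0$. If $q=t=1$, every $e^\nu$ is a string, and there is no condition. If $q\ne1$
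and $t=q^m$, the strings are the intervals which are symmetric under $j\mapsto-m-j$,
and $(E1)_\beta$ says that $f$ has this symmetry.

Let $c\neq0$. Modulo the intervals of length $c$, any $f$ can be moved into any given
set of $c-1$ consecutive points. If $t\notin q^\bZ$, the strings are the intervals of
length $c$, and they satisfy $(E4)_\beta$. A solution of $(E4)_\beta$ supported on
$c-1$ consecutive points is zero. This settles that case.

Finally let $c\ne0$ and $t=q^m$. Then $(E3)_\beta$ says that $\bar f$ is symmetric
under $j\mapsto-m-j$. The strings are the intervals of length at most $c$ which are
symmetric under $j\mapsto-m'-j$ for some $m'\equiv m\pmod c$. So they satisfy
$(E3)_\beta$. Every interval of length $c$ is a string or a sum of two strings. Choose
a set of $c-1$ or $c$ consecutive points which is symmetric under $j\mapsto-m-j$.
Modulo strings, a solution $f$ can be moved into this set. Its points are distinct
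modulo $c$, so $f$ itself is then symmetric. Hence it is a combination of strings.
\end{proof}

Let $\omega:\fA\to\bK^\times$ be a homomorphism. The {\it skew center} $\fZ_\omega$
consists of the elements $Z\in U$ of degree zero such that $Zu=\omega(\nu)uZ$ for all
$\nu\in X$ and $u\in U_\nu$. Let $\HC:\fZ_\omega\to U^0$ be the projection given by
the triangular decomposition. Let $\hat\rho:X\to\bK^\times$ be the homomorphism with
$\hat\rho(\al_i)=q_{ii}$. For $(\lambda,\mu)\in\fA^2$, define an algebra homomorphism
$\Lambda_{\lambda,\mu}:U^0\to\bK$ and a linear map $\iota_{\lambda,\mu}:\bK[X]\to U^0$ by
\begin{gather*}
\Lambda_{\lambda,\mu}(K_{\lambda'}L_{\mu'}):=\chi(\lambda,\mu')\chi(\lambda',\mu)\omega(\lambda'),\\
\iota_{\lambda,\mu}(e^\nu):=\hat\rho(-\nu)K_{\lambda-\nu}L_{\mu+\nu}.
\end{gather*}
Then
\begin{equation}\label{eq:shift}
\Lambda_{\lambda,\mu}^{+\nu}=\Lambda_{\lambda-\nu,\mu+\nu},\qquad
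\iota_{\lambda,\mu}(e^\nu f)=\hat\rho(-\nu)\,\iota_{\lambda-\nu,\mu+\nu}(f).
\end{equation}
Let $\Gamma$ be a set of representatives of $\fA^2$ modulo $\{(-\nu,\nu)\mid\nu\in X\}$.
We have $U^0=\oplus_{(\lambda,\mu)\in\Gamma}\,\iota_{\lambda,\mu}(\bK[X])$.

\begin{theorem}[{\cite[Theorem~10.4]{BY18}, \cite[Theorem~2.3]{Ya}}]\label{thm:HC}
Assume \eqref{eq:HCass}. Then $\HC$ is injective. Its image consists of the finite sums
$\sum_{(\lambda,\mu)\in\Gamma}\iota_{\lambda,\mu}(f^{\lambda,\mu})$ in which each
$f^{\lambda,\mu}$ satisfies $(E1)_\beta$-$(E4)_\beta$ for all $\beta\in R_+$, with
$\Lambda=\Lambda_{\lambda,\mu}$.
\end{theorem}

The cited papers state the conditions in terms of the coefficients
$a_{(\lambda,\mu)}$ of $K_\lambda L_\mu$. They take the above form under the
substitution $a_{(\lambda-\nu,\mu+\nu)}=\hat\rho(-\nu)f^{\lambda,\mu}_\nu$.

\section{Main Result}

\subsection{Partial products of geometric sums}

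Let $\bL$ be a nonempty finite set of lines in $\bQ\otimes X$, and let $\ell\in\bL$.
An {\it $\ell$-multiplier} is a finite, possibly empty, product of sums
\[
1+e^\gamma+\dots+e^{(c-1)\gamma}\qquad
(c\geq2,\ \gamma\in X\setminus\{0\},\ \bQ\gamma\in\bL\setminus\{\ell\}).
\]

\begin{lemma}\label{lem:key}
Let $n\geq1$ and $A:=C[nX]$. Let $\cB$ be a free $A$-submodule of $C[X]$. For each
$\ell\in\bL$, let $\cB_\ell$ be a subset of $C[X]$ and $\hat P_\ell$ an
$\ell$-multiplier such that
\[
\hat P_\ell\,\cB_\ell\subset\cB\subset\cB_\ell .
\]
Then $\cB=\bigcap_{\ell\in\bL}\cB_\ell$.
\end{lemma}
\begin{proof}
Let $f$ belong to the intersection. By induction, $\hat P_\ell^{\,j}f\in\cB$ for all
$j\geq1$. The ring $C[X]$ is a free $A$-module of finite rank. Let $D_\ell\in A$ be
the determinant of multiplication by $\hat P_\ell$. By the Cayley-Hamilton theorem,
$D_\ell\in\sum_{j\geq1}A\hat P_\ell^{\,j}$. Hence
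\begin{equation}\label{eq:Df}
D_\ell f\in\cB\qquad(\ell\in\bL).
\end{equation}

The ring $A$ is factorial. We claim that the $D_\ell$ are nonzero and have no common
prime divisor. The element $\hat P_\ell$ divides a product of binomials
$1-e^{nc\gamma}\in A$ with $\bQ\gamma\in\bL\setminus\{\ell\}$. Taking determinants,
we see that $D_\ell$ divides a power of this product in $A$. So $D_\ell\neq0$, and
every prime divisor $d$ of $D_\ell$ divides one of these binomials. Newton polytopes
add under multiplication, and a monomial dividing $1-e^{nc\gamma}$ is a unit.
Therefore the Newton polytope of $d$ is a segment of positive length, parallel to a
line $\ell(d)\in\bL\setminus\{\ell\}$. This line depends only on $d$. In particular
$d$ cannot divide $D_{\ell(d)}$, which proves the claim.

Let $(b_i)$ be an $A$-basis of $\cB$. By \eqref{eq:Df}, we can write
$D_\ell f=\sum_ia_{\ell,i}b_i$ with $a_{\ell,i}\in A$. Comparing the two expansions of
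$D_\ell D_{\ell'}f$, we see that the fraction $a_i:=a_{\ell,i}/D_\ell$ does not depend
on $\ell$. Its reduced denominator divides every $D_\ell$, so $a_i\in A$. Since
$C[X]$ is a domain, $f=\sum_ia_ib_i\in\cB$.
\end{proof}

\subsection{Main theorem for finite cases}

\begin{proposition}\label{prop:res}
Let $\g$ be as in Subsection~\ref{ss:res}. Then
$\Ch(\g,X)=\bigcap_{\ell\in\bL}\Ch(\g_\ell,X)$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:res}~(1) and \ref{lem:tri}~(3), $\Ch(\g,X)$ is a free
$\bZ[pX]$-module. It is contained in each $\Ch(\g_\ell,X)$ by restriction.

Fix $\ell$, and choose a homomorphism $\phi:X\to\bR$ which vanishes on $\ell\cap X$
but on no root outside $\ell$. Then $\g_{\phi>0}$ is a restricted ideal of
$\g_{\phi\geq0}$ with quotient $\g_\ell$. For a $(\g_\ell,X)$-module $N$, the PBW
theorem shows that the $(\g,X)$-module $u(\g)\otimes_{u(\g_{\phi\geq0})}N$ has
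character $\hat P_\ell\cdot\ch N$, where
\[
\hat P_\ell=\prod_{\phi(\gamma)<0}
(1+e^\gamma+\dots+e^{(p-1)\gamma})^{\dim\g(0)_\gamma}\,(1+e^\gamma)^{\dim\g(1)_\gamma}.
\]
This is an $\ell$-multiplier, so Lemma~\ref{lem:key} applies.
\end{proof}

\begin{proposition}\label{prop:fin}
In the setting of Subsection~\ref{ss:gqg}, assume that $\bK$ is finite. Then
$\Ch(\Lambda)=\bigcap_{\beta\in R_+}\Ch_\beta(\Lambda)$.
\end{proposition}
\begin{proof}
Since $\bK$ is finite, $c_\beta\geq2$ for every root $\beta$. Let $n:=|\bK^\times|$.
Then $\Lambda^{+(\nu+\nu')}=\Lambda^{+\nu}$ for $\nu'\in nX$, so the grading of a
$\Lambda$-module may be shifted by $nX$. By Lemmas~\ref{lem:qtri}~(1) and
\ref{lem:tri}~(3), $\Ch(\Lambda)$ is a free $C[nX]$-module. By
Lemma~\ref{lem:orbit}~(2), we may identify $R_+$ with $\bL:=\{\bQ\beta\mid\beta\in R_+\}$.

Fix $\beta$. Choose $\pi'\in\Pi$ and $i$ with $\beta=\pi'(i)$, and work in
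$U(\chi,\pi')$. Let $M=U^-v$ be the Verma module of highest weight $\Lambda^{+\nu}$,
with $v$ in degree $\nu$. Let $h:=h_\beta(\nu)$, so that $h<c_\beta$. By
\eqref{eq:EF}, the vector $F_i^{h+1}v$ is killed by all $E_j$. Hence $U^-F_i^{h+1}v$
is a submodule. Using (F2) with $F_i$ placed last, we find
\[
\ch\bigl(M/U^-F_i^{h+1}v\bigr)=\hat P_\beta\cdot(e^\nu+e^{\nu-\beta}+\dots+e^{\nu-h\beta}),
\]
where
\[
\hat P_\beta=\prod_{\gamma\in R_+^{\pi'}\setminus\{\beta\}}(1+e^{-\gamma}+\dots+e^{-(c_\gamma-1)\gamma}).
\]
This is a $\bQ\beta$-multiplier, and we have shown that
$\hat P_\beta\Ch_\beta(\Lambda)\subset\Ch(\Lambda)$. Lemmas~\ref{lem:qtri}~(2) and
\ref{lem:key} finish the proof.
\end{proof}

\subsection{General case for supergroups}

Let $G=(H,\g)$ be a supergroup, and let $B\supset T$ be a Borel subgroup of $H$. We
regard the elements of $X$ also as characters of $B$. The next proof adapts the
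classical lifting of simple restricted modules through projective representations,
which goes back to C.~W.~Curtis.

\begin{lemma}\label{lem:B}
Assume $p>0$. On every simple $(\g,X)$-module $L$, the action of $T$ given by the
grading extends to a compatible action of $B$.
\end{lemma}
\begin{proof}
Forget the $X$-grading, and choose a simple $u(\g)$-subsupermodule $L'$ of $L$. The
superalgebra $u(\g)$ has finitely many maximal homogeneous ideals, and $B$ is
connected. So $B$ preserves the annihilator of $L'$ and acts on the quotient $E$ of
$u(\g)$ by this annihilator. The simple superalgebra $E$ is of type $M(a|b)$ or
$Q(a)$. In both cases the identity component of its automorphism group is
$E(0)^\times/\bK^\times$. Thus $B$ acts projectively on $L'$. By Borel's fixed point
theorem it fixes a homogeneous line. Normalizing the operators to be the identity on
this line, we get a rational representation $r:B\to E(0)^\times$ for which
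$\g\otimes L'\to L'$ is equivariant.

For $x\in\Lie B$, the difference between $dr(x)$ and the action of $x$ is an even
central element of $E$, hence a scalar $\psi(x)$. If $x$ belongs to the Lie algebra of
the unipotent radical of $B$, both operators are nilpotent, so $\psi(x)=0$. If
$x\in\Hom(X,\bF_p)\subset\ft$, both have their eigenvalues in $\bF_p$, so
$\psi(x)\in\bF_p$. Hence $\psi$ is the differential of a character of $B$. After
twisting $r$ by the inverse of this character, the action of $B$ on $L'$ is compatible.

Now $L'$ is a $(\g,X)$-module. The space of even $\g$-homomorphisms $L'\to L$ is
nonzero and $X$-graded. A nonzero homogeneous element of it is bijective. Its degree
lies in $pX$, since it commutes with $\ft$. Twisting $r$ by this degree preserves
compatibility and makes the map $T$-equivariant.
\end{proof}

\begin{proposition}\label{prop:descent}
Assume $p>0$. Then $\Ch(G)=\Ch(\g,X)\cap\bZ[X]^W$.
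\end{proposition}
\begin{proof}
The inclusion $\subset$ is clear. Let $H_1$ be the first Frobenius kernel of $H$. Put
$\hat B:=H_1B$, and let $\Ind$ denote induction from $\hat B$ to $H$. The quotient
$H/\hat B$ is the Frobenius twist of the flag variety $H/B$. So for a
finite-dimensional $\hat B$-module $M$, the $H$-modules $R^i\Ind M$ are
finite-dimensional and vanish for large $i$ \cite[I.5.12]{Ja}. Put
\[
\mathcal{E}(M):=\sum_i(-1)^i\ch R^i\Ind M .
\]
This is additive on exact sequences. The unipotent radical of $H$ acts trivially on
the simple $\hat B$-modules, so their characters are linearly independent by
\cite[II.9.6]{Ja}. Hence $\mathcal{E}(M)$ depends only on $\ch M$, and we regard
$\mathcal{E}$ as a linear map on the virtual characters of $\hat B$. If $M$ is an
$H$-module, then $\mathcal{E}(M)=\ch M$, by the tensor identity and Kempf's vanishing
theorem \cite[I.4.8, II.4.5]{Ja}. The characters of the $H$-modules span $\bZ[X]^W$.
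Therefore
\begin{equation}\label{eq:Eid}
\mathcal{E}(f)=f\qquad(f\in\bZ[X]^W).
\end{equation}

Let $L$ be a simple $(\g,X)$-module. By Lemma~\ref{lem:B}, it is a $\hat B$-module,
and $\g\otimes L\to L$ is a homomorphism of $\hat B$-modules. The tensor identity
gives $H$-equivariant maps
\begin{equation}\label{eq:act}
\g\otimes R^i\Ind L\cong R^i\Ind(\g\otimes L)\longrightarrow R^i\Ind L .
\end{equation}
The tensor identity is natural and is compatible with iterated tensor products. So the
module axiom, which is an identity between maps $\g\otimes\g\otimes L\to L$, passes to
$R^i\Ind L$. Thus \eqref{eq:act} makes $R^i\Ind L$ a $\g$-supermodule.

We check that its restriction to $\g(0)$ is the differential of the action of $H$. Let
$J$ be any $\hat B$-module. Realize $\Ind J$ as the space of maps $\xi:H\to J$ with
$\xi(gb)=b^{-1}\xi(g)$ for $b\in\hat B$. Since $H_1$ is normal in $H$, we have
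$(z\xi)(g)=\xi(z^{-1}g)=(g^{-1}zg)\xi(g)$ for points $z$ of $H_1$. Hence
\[
(x\xi)(g)=(\mathrm{Ad}(g^{-1})x)\,\xi(g)\qquad(x\in\g(0)).
\]
This is exactly the map obtained from $\g(0)\otimes J\to J$ by the tensor identity.
Applying this to the terms of an injective resolution of $L$, we get the assertion for
all $i$.

So each $R^i\Ind L$ is a $G$-module, and $\mathcal{E}$ maps $\Ch(\g,X)$ into $\Ch(G)$.
The inclusion $\supset$ now follows from \eqref{eq:Eid}.
\end{proof}

\begin{theorem}\label{thm:super}
Let $G$ be a supergroup with at least one root, over an algebraically closed field of
characteristic $p\neq2$. Then $\Ch(G)=\bigcap_{\ell\in\bL}\Ch(G_\ell)$.
\end{theorem}
\begin{proof}
The inclusion $\subset$ is given by restriction. Let $f$ belong to the right-hand side.

First assume $p>0$. The group $W$ is generated by reflections, each of which is
represented in some $H_\ell$. So $f$ is $W$-invariant. Every $G_\ell$-module is a
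$(\g_\ell,X)$-module, so $f\in\Ch(\g,X)$ by Proposition~\ref{prop:res}. By
Proposition~\ref{prop:descent}, $f\in\Ch(G)$.

Next assume $p=0$. Write $f=\ch N_\ell^+-\ch N_\ell^-$ with $G_\ell$-modules
$N^\pm_\ell$. Let $\fn$ be the Lie algebra of the unipotent radical of $H$. The even
part of $\g_0$ is $\ft\oplus\fn_0$. Choose a basis of $\g$ consisting of homogeneous
weight vectors, which contains a basis of $\fn$ and a $\bZ$-basis $(h_i)$ of
$\Hom(X,\bZ)\subset\ft$. Let $Y$ be the set of even basis vectors other than the $h_i$.
Each $x\in Y$ acts nilpotently on $\g$, and also on $N^\pm_\ell$ if $x\in\g_\ell$.

Choose homogeneous weight bases of the $N_\ell^\pm$. Let $d$ be larger than $3$,
$\dim\g$ and all $\dim N^\pm_\ell$. Let $\cO\subset\bK$ be the subring generated by
$1/d!$ and the structure constants of $\g$ and of the $N^\pm_\ell$. Consider a ring
homomorphism $\sigma:\cO\to\bar\bF_l$, where necessarily $l>d$. It gives a Lie
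superalgebra $\g^\sigma$. By Jacobson's theorem, $\g^\sigma$ is restricted with
$h_i^{[l]}=h_i$ and $x^{[l]}=0$ for $x\in Y$. Jacobson's formula shows that $(\g1)$
holds. It also shows that the $l$-th power map vanishes on $\fn_0^\sigma$, which is
nilpotent of dimension less than $l$. So $(\g2)$ holds. The specializations of the
$N_\ell^\pm$ are $(\g^\sigma_\ell,X)$-modules. By Proposition~\ref{prop:res},
$f\in\Ch(\g^\sigma,X)$.

By Lemma~\ref{lem:tri}~(2), the simple characters which occur in $f$ are supported in
$\Omega(f)$. By Lemma~\ref{lem:res}~(2), applied with one fixed order, their
coefficients are bounded independently of $\sigma$. Hence they belong to a finite set
$\Sigma\subset\bZ[X]$ which does not depend on $\sigma$.

There are finitely many $X$-graded superspaces with character in $\Sigma$, up to
isomorphism. On each of them, consider the graded $\g$-supermodule structures in which
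$\ft$ acts by the weights and the elements of $Y$ act nilpotently. They are the
solutions of a finite system of polynomial equations over $\cO$. If a system has no
solution in $\bK$, then by the Nullstellensatz its ideal contains a nonzero element of
$\cO$. Since $\cO$ is a finitely generated domain, we can choose $\sigma$ so that it
kills none of these finitely many elements. For this $\sigma$, each simple character
occurring in $f$ is the character of such a $\g$-supermodule $M$ over $\bK$.

By Lie's theorem, all of $\fn$ acts nilpotently on $M$. Also $\ft$ acts semisimply with
weights in $X$. Using a Levi decomposition of $H$, we see that the action of $\g(0)$
integrates to $H$. Since $H$ is connected and $p=0$, this action is compatible. Hence
$f\in\Ch(G)$.
\end{proof}

\subsection{General case for generalized quantum groups}

\begin{theorem}\label{thm:quantum}
Let $U(\chi,\pi)$ be a generalized quantum group over any field, with $R_+$ finite. Let
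$C$ be $\bZ$ or any field. Then, for every $\Lambda$,
\[
\Ch(\Lambda)=\bigcap_{\beta\in R_+}\Ch_\beta(\Lambda).
\]
\end{theorem}
\begin{proof}
One inclusion is Lemma~\ref{lem:qtri}~(2). Let $f$ belong to the right-hand side. For
each $\beta$, fix an expression of $f$ as a combination of $\beta$-strings. Put
$\Omega:=\Omega(f)$ and $\Omega':=\Omega\cup\bigcup_i(\Omega-\al_i)$. Let
$\cO\subset\bK$ be the subring generated by the values of $\chi$ and the
$\Lambda(K_\lambda L_\mu)$. It is finitely generated.

The dimension of $\cL(\Lambda;\nu)_\mu$ is the rank of a Shapovalov matrix. Its entries
are the scalars by which the products $E_{i_1}\cdots E_{i_m}F_{j_1}\cdots F_{j_m}$ act
on the highest weight vector, where $\sum_k\al_{i_k}=\sum_k\al_{j_k}=\nu-\mu$. They lie
in $\cO$, and their formation commutes with specialization.

Choose a homomorphism $\sigma$ from $\cO$ onto a finite field, and use the superscript
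$\sigma$ for the specialized data. By requiring that $\sigma$ kills none of a certain
finite set of nonzero elements, we may assume that it preserves the following numbers.

\medskip\noindent
(a) The numbers $N_{ij}^{\pi'}$ for $\pi'\in\Pi$.\newline
(b) The numbers $h_\beta(\nu)$ belonging to the strings in the chosen expressions of $f$.\newline
(c) The dimensions of $\cL(\Lambda;\nu)_\mu$ for $\nu\in\Omega$ and $\mu\in\Omega'$.

\medskip\noindent
By (a) and Lemma~\ref{lem:orbit}~(3), $R_+$ is also the set of positive roots of
$(\chi^\sigma,\pi)$. By (b) and Proposition~\ref{prop:fin}, we can write
$f=\sum_\nu a_\nu\ch\cL(\Lambda^\sigma;\nu)$ with $a_\nu\in C$.

Let $a_\nu\neq0$. By Lemma~\ref{lem:tri}~(2), all degrees of $\cL(\Lambda^\sigma;\nu)$
lie in $\Omega$. By (c), $\cL(\Lambda;\nu)_\mu=0$ for $\mu\in\Omega'\setminus\Omega$.
So $\oplus_{\mu\in\Omega}\cL(\Lambda;\nu)_\mu$ is stable under all $F_i$. It contains
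the highest weight vector, so it is the whole module. By (c) again,
$\cL(\Lambda;\nu)$ has the same character as $\cL(\Lambda^\sigma;\nu)$. Hence
$f\in\Ch(\Lambda)$.
\end{proof}

We return to the setting of Subsection~\ref{ss:HC}. Let
\[
\mathrm{Fin}_\omega:=\{(\lambda,\mu)\in\fA^2\mid\dim\cL(\Lambda_{\lambda,\mu})<\infty\}.
\]
Up to normalization, the elements $Z_{\lambda,\mu}$ below are those constructed in
\cite{BY19}. The last assertion is the conjecture \cite[(3.13)]{BY19}.

\begin{theorem}\label{thm:BY}
Assume that $R_+$ is finite and that \eqref{eq:HCass} holds. For each
$(\lambda,\mu)\in\mathrm{Fin}_\omega$ there is a unique $Z_{\lambda,\mu}\in\fZ_\omega$ with
\[
\HC(Z_{\lambda,\mu})=\sum_{\nu\in X}\hat\rho(\nu)\dim\cL(\Lambda_{\lambda,\mu})_{-\nu}\,K_{\lambda+\nu}L_{\mu-\nu}.
\]
These elements form a $\bK$-basis of $\fZ_\omega$.
\end{theorem}
\begin{proof}
Take $C=\bK$. By Theorem~\ref{thm:HC}, Lemma~\ref{lem:strings} and
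Theorem~\ref{thm:quantum}, $\HC$ maps $\fZ_\omega$ isomorphically onto
$\oplus_{(\lambda,\mu)\in\Gamma}\,\iota_{\lambda,\mu}(\Ch(\Lambda_{\lambda,\mu}))$. By
Lemmas~\ref{lem:qtri}~(1) and \ref{lem:tri}~(1), the characters of the
finite-dimensional modules $\cL(\Lambda_{\lambda,\mu};\nu)$ form a basis of
$\Ch(\Lambda_{\lambda,\mu})$. By \eqref{eq:shift},
\[
\iota_{\lambda,\mu}\bigl(\ch\cL(\Lambda_{\lambda,\mu};\nu)\bigr)
=\hat\rho(-\nu)\,\iota_{\lambda-\nu,\mu+\nu}\bigl(\ch\cL(\Lambda_{\lambda-\nu,\mu+\nu})\bigr).
\]
Every element of $\fA^2$ is uniquely of the form $(\lambda-\nu,\mu+\nu)$ with
$(\lambda,\mu)\in\Gamma$ and $\nu\in X$. Hence the elements
$\iota_{\lambda,\mu}(\ch\cL(\Lambda_{\lambda,\mu}))$ with
$(\lambda,\mu)\in\mathrm{Fin}_\omega$ form a basis of $\HC(\fZ_\omega)$. They are the
sums in the statement.
\end{proof}

\section{Appendix---Rank one supergroups and examples}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
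By Theorem~\ref{thm:super}, it suffices to compute $\Ch(G_\ell)$. If $\ell$ contains an
even root, let $s\in W$ be the corresponding reflection. There are three cases.

(i) The roots on $\ell$ are even. Then $G_\ell$ is the reductive group $H_\ell$, so
$\Ch(G_\ell)=\bZ[X]^s$.

(ii) The roots on $\ell$ are $\pm\al$, $\pm2\al$. The coroot of $2\al$ takes the value
$1$ on $\al$. Hence $X=\bZ\al\oplus X^s$ and $H_\ell=SL_2\times S_\ell$, and the odd part
of $\g_\ell$ is the natural module $V$ of $SL_2$. Since $p\ne2$, the module $S^2V$ is
simple. So the bracket on $V$ is either zero or an isomorphism
$S^2V\to\mathfrak{sl}_2$. In the first case, $V$ is a $G_\ell$-module on which the odd
part acts by zero. In the second case, $G_\ell$ is the product of $S_\ell$ and the
identity component of $OSp(1|2)$, and it has a module with character $e^\al+1+e^{-\al}$.
In both cases the ring $\Ch(G_\ell)$ contains $e^\al+e^{-\al}$ and $\bZ[X^s]$, so it
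equals $\bZ[X]^s$.

(iii) The roots on $\ell$ are $\pm\al$ with $\al$ isotropic. Then $H_\ell=T$ and
$[e_{\pm\al},e_{\pm\al}]=0$, and the Jacobi identity gives $\al(h_\al)=0$. For each
$\lambda\in X$, the simple module of highest weight $\lambda$ has character $e^\lambda$
if $\lambda(h_\al)=0$, and $e^\lambda+e^{\lambda-\al}$ otherwise. The span of these
characters is defined by \eqref{eq:cancel}.

The conditions from (i) and (ii) together amount to $W$-invariance.
\end{proof}

\begin{remark}\label{rem:examples}
We give two examples which do not satisfy \eqref{eq:basic}. In both, $n\geq2$,
$\g_0=\ft$, $X=\oplus_{i=1}^n\bZ\epsilon_i$ and $W$ is the symmetric group. Put
$x_i:=e^{\epsilon_i}$. If all roots on a line $\ell$ lie on one side of $0$, then every
$\lambda\in X$ defines a one-dimensional $G_\ell$-module, so $\ell$ imposes no condition.

(1) Let $G$ be the periplectic supergroup $P(n)$. Apart from the lines of the even
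roots, only the lines of the odd roots $\pm(\epsilon_i+\epsilon_j)$ with $i\neq j$
matter. They are as in (iii), with $\lambda(h_\al)$ a nonzero multiple of
$\lambda_i-\lambda_j$. So $\Ch(G)$ consists of the symmetric Laurent polynomials $f$
such that $f(z,-z^{-1},x_3,\dots,x_n)$ involves only powers $z^j$ with $j\in p\bZ$.

(2) Let $G$ be the automorphism supergroup of the Grassmann algebra on
$\xi_1,\dots,\xi_n$, so that $\g=W(n)$. The only pairs of opposite roots are
$\pm(\epsilon_i-\epsilon_j)$ and $\pm\epsilon_i$. For $\ell=\bQ\epsilon_1$, the odd part
of $\g_\ell$ is spanned by $\partial_1$ and the $\xi_1\xi_j\partial_j$ with $j\geq2$,
and $[\partial_1,\xi_1\xi_j\partial_j]=\xi_j\partial_j$. The simple $G_\ell$-module of
highest weight $\lambda$ therefore has character $e^\lambda$ if
$\lambda_2,\dots,\lambda_n\in p\bZ$, and $e^\lambda+e^{\lambda-\epsilon_1}$ otherwise.
So $\Ch(G)$ consists of the symmetric Laurent polynomials $f$ with
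$f(-1,x_2,\dots,x_n)\in\bZ[x_2^{\pm p},\dots,x_n^{\pm p}]$.
\end{remark}

\begin{remark}\label{rem:earlier}
We compare our results with earlier ones.

(1) For $p=0$, Theorem~\ref{thm:intro} is due to \cite{SV}, and
Remark~\ref{rem:examples}~(1) is due to \cite{IRS}. The queer series is treated in
\cite{Re}, and general properties of the Grothendieck rings of quasireductive Lie
superalgebras are studied in \cite{GSS}. In characteristic zero, the new points of
Theorem~\ref{thm:super} are its uniform proof and its validity for arbitrary $G$. For
$p>0$, the closest results we know are the descriptions of the invariants of $GL(m|n)$
by supersymmetric polynomials over $\bK$ in \cite{LZ} and \cite{GMZ}.

(2) For $\omega=1$, Theorem~\ref{thm:BY} is classical for the Drinfeld-Jimbo algebras
with generic parameter. The analogous statement for quantum superalgebras with generic
parameter was obtained in \cite{LWY} with the help of \cite{SV}. The conjecture for
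$\omega=1$ was verified for the multi-parameter quantum groups of Okado-Yamane type in
\cite{CHW}. Theorem~\ref{thm:BY} allows every $\omega$, roots of unity, positive
characteristic, and the finite root systems which do not come from complex Lie
superalgebras.

(3) Reduction to rank one by looking at prime divisors is a familiar principle. It
appears in the Chang-Skjelbred lemma \cite{CS} and in the work of Andersen, Jantzen and
Soergel \cite{AJS}. In Lemma~\ref{lem:key}, it is applied to the group of characters
itself, regarded as a module over $C[nX]$.

(4) Our theorems determine the span of the irreducible characters. They do not give
formulas for the individual atypical characters, and they do not cover supergroups in
characteristic two.
\end{remark}

\end{document}
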